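# Inverses and conjugacy of hyperseries by long division

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bagayoko proved that the positive infinite finitely nested hyperseries form a bi-ordered group under composition in which all positive elements are conjugate. We give a short proof. The equations $g\circ f=x$ and $V\circ f-V=1$ are linear in $g$ and $V$, and one lemma on division with remainder solves both. The argument also proves his two general theorems under weaker hypotheses.

## 1. Introduction

Let $\tilde{\mathbb L}$ be the ordered field of finitely nested hyperseries [2, 3], with variable $x=\ell_0$. Let $\tilde{\mathbb L}^{>\mathbb R}$ be its class of positive infinite elements.

**Theorem A** (Bagayoko [1, Theorems 1 and 3]). *Under composition, $\tilde{\mathbb L}^{>\mathbb R}$ is a linearly bi-ordered group with identity $x$, and every $f>x$ is conjugate to $x+1$.*

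This group therefore has exactly three conjugacy classes, which answers [6, Problem 3.31].

**Previous work.** For logarithmic-exponential transseries, van den Dries, Macintyre and Marker [9] constructed compositional inverses, and Edgar [10] proved conjugacy to $x+1$ in exponentiality zero. The only proof of Theorem A that I know is the one in [1]. It has three parts.

- Inverses are built as transfinite compositions indexed by steepness classes. This needs a double transfinite induction and "flatness" conditions on supports.
- The bi-ordering comes from a general monotonicity theorem quoted from [2].
- Conjugacy is proved by adapting Edgar's construction of iteration groups. This uses differential equations for coefficient functions, several support lemmas, and van der Hoeven's operator theory [11].

**What is new.** The proof below uses none of these tools. It gives:

1. Inverses and conjugacy from a single division lemma, which is proved in full.
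2. A direct proof of monotonicity, assuming it only for the hyperlogarithms.
3. A necessary and sufficient condition for the conclusion of Theorem A in a general series field (Theorem B). This contains the general conjugacy theorem [1, Theorem 4.6]. It needs no flatness, steepness or exponentiation, and it allows any ordered coefficient field, where [1] requires a model of the theory of $\mathbb R_{\exp}$.

No result of [1] is used. Like [1], we take as given the construction of $\tilde{\mathbb L}$ and its basic calculus. The facts we need are listed in Section 6.

**Borrowed ideas.** Lemma 2 is a form of the classical method of successive approximation in valued fields; compare the optimal approximation property of [8], and [11, 12]. The sign argument of Lemma 1 is standard for derivations, and is used for differences in [1, 13]. Conjugation by a large hyperlogarithm comes from [1], though we justify it differently. The reduction of monotonicity to series asymptotic to $x$ follows Mantova [13].

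## 2. Setting

We work in NBG set theory. Let $\mathbf R$ be an ordered field, and let $\mathfrak M$ be a linearly ordered abelian group of monomials, possibly a proper class. Let $\mathbb S=\mathbf R[[\mathfrak M]]$ be the ordered field of series whose supports are reverse well-ordered **sets**. A linear map is *strongly linear* if it preserves summable families and their sums. A *term* is a nonzero scalar multiple of a monomial.

Write $\mathfrak d(a)$ for the largest monomial of $a\neq0$, and place $\mathfrak d(0)=0$ below all monomials. The relations $a\prec b$, $a\preceq b$ and $a\asymp b$ compare $\mathfrak d(a)$ with $\mathfrak d(b)$. Thus $a\prec b$ if and only if $c|a|<|b|$ for all $c\in\mathbf R$. We write $a\sim b$ if $a-b\prec b$. Put
$$P=\{f\in\mathbb S: f>\mathbf R\}.$$

We assume given an element $x\in P$, a composition $\circ:\mathbb S\times P\to\mathbb S$ and an $\mathbf R$-linear derivation $a\mapsto a'$ on $\mathbb S$, with the following properties.

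- **(A1) Composition.** For $f\in P$, the map $g\mapsto g\circ f$ is a strongly linear embedding of ordered fields. Also $(g\circ f)\circ h=g\circ(f\circ h)$, $g\circ x=g$ and $x\circ f=f$.
- **(A2) Signs.** We have $x'=1$, and $f'>0$ for all $f\in P$.
- **(A3) First-order Taylor formula.** If $\mathfrak m\ne1$ is a monomial, $0\neq\delta\prec x$ and $\delta\mathfrak m'\prec\mathfrak m$, then
$$\mathfrak m\circ(x+\delta)-\mathfrak m\sim\delta\mathfrak m'.$$
- **(A4) Integration.** The derivation is surjective.

By (A1), $P$ is a monoid, and composition on the right preserves and reflects $<$, $\prec$ and $\sim$. We write $f^{\rm inv}$ for the inverse of $f$ in this monoid, when it exists. Call $L\in P$ *increasing* if $L\circ s<L\circ t$ whenever $s<t$ in $P$.

**Theorem B.** *Under* (A1)–(A4), *the following are equivalent.*

(i) *For each $f\in P$ there is an invertible increasing $L\in P$ with $L\circ f\sim L$.*

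(ii) *$P$ is a bi-ordered group in which every $f>x$ is conjugate to $x+1$.*

## 3. Two lemmas on linear maps

**Lemma 1.** *Let $D:\mathbb S\to\mathbb S$ be $\mathbf R$-linear, with $Df>0>D(1/f)$ for all $f\in P$. Let $0\ne b\not\asymp1$. Then $a\prec b$ implies $Da\prec Db$, and $a\asymp b$ implies $Da\asymp Db$.*

*Proof.* We may assume $b>0$. If $a\prec b$, the series $b+ca$ with $c\in\mathbf R$ are all positive infinite or all positive infinitesimal. So the series $Db+c\,Da$ all have the same nonzero sign, which gives $Da\prec Db$. If $a\asymp b$, then $a-cb\prec b$ for some $c\neq0$, so $Da\sim c\,Db$. ∎

The lemma applies to the derivation, since $(1/f)'=-f'/f^2$. In particular,
$$a\prec x\quad\Longrightarrow\quad a'\prec1. \tag{1}$$

**Lemma 2 (division with remainder).** *Let $\mathfrak A\subseteq\mathfrak M$. Let $\Phi:\mathbf R[[\mathfrak A]]\to\mathbb S$ be strongly linear, with $\Phi a\prec\Phi b$ whenever $a\prec b$. Then each $s\in\mathbb S$ can be written as*
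$$s=\Phi g+r,\qquad\text{where either } r=0 \text{ or } r\not\asymp\Phi h\text{ for all }h.$$
*Moreover, $r\preceq s-\Phi h$ for all $h$.*

*Proof.* The last assertion follows from the first: if $s-\Phi h\prec r$, then $r\neq 0$ and $\Phi(h-g)=r-(s-\Phi h)\sim r$.

By hypothesis, $\Phi h\sim\Phi t$ when $t$ is the leading term of $h$, and the map $\mathfrak a\mapsto\mathfrak d(\Phi\mathfrak a)$ is injective on $\mathfrak A$. Put
$$X_0=\operatorname{supp}s,\qquad X_{n+1}=X_n\cup\bigcup_{\mathfrak a\in\mathfrak A,\ \mathfrak d(\Phi\mathfrak a)\in X_n}\operatorname{supp}\Phi\mathfrak a,\qquad X=\bigcup_{n\in\mathbb N}X_n.$$
By this injectivity, $X$ is a set.

Suppose that $s$ has no decomposition as stated. We construct strictly $\prec$-decreasing terms $t_\alpha$, one for each ordinal $\alpha$, such that
$$r_\alpha:=s-\Phi\Big(\sum_{\beta<\alpha}t_\beta\Big)\sim\Phi t_\alpha\qquad\text{and}\qquad\operatorname{supp}\Phi t_\alpha\subseteq X.$$

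Assume the $t_\beta$ with $\beta<\alpha$ have been chosen. Their sum exists because they decrease, and $\operatorname{supp}r_\alpha\subseteq X$ by strong linearity. By our supposition, $0\ne r_\alpha\asymp\Phi h$ for some $h$. Hence $r_\alpha\sim\Phi t_\alpha$ for a unique term $t_\alpha$. Since $\mathfrak d(\Phi t_\alpha)\in X$, we have $\operatorname{supp}\Phi t_\alpha\subseteq X$. For $\beta<\alpha$,
$$r_\alpha=(r_\beta-\Phi t_\beta)-\Phi\Big(\sum_{\beta<\gamma<\alpha}t_\gamma\Big)\prec\Phi t_\beta .$$
So $t_\alpha\prec t_\beta$ and $r_\alpha\prec r_\beta$, and the recursion continues.

Now $\alpha\mapsto\mathfrak d(r_\alpha)$ injects the ordinals into the set $X$, a contradiction. ∎

## 4. Inverses and order

**Lemma 3.** *If $h=x+\delta\in P$ with $\delta\neq0$, then $u\circ h-u\prec\delta$ for all $u\prec x$.*

*Proof.* If $\delta\succeq x$, then $u\prec\delta$ and $u\circ h\prec h\preceq\delta$, and we are done.

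Let $\delta\prec x$. By strong linearity we may assume that $u$ is a monomial. The case $u=1$ is trivial. If $u\neq1$ and $u\succeq\delta$, then (1) gives $\delta u'\prec\delta\preceq u$, and the claim follows from (A3).

Applying these cases to $\mathfrak d(\delta)$ shows that $\mathfrak d(\delta)\circ h\asymp\delta$. So in the remaining case $u\prec\delta$, we also have $u\circ h\prec\delta$. ∎

**Proposition 4.** *The class $P_1=\{f\in\mathbb S:f\sim x\}$ is a group under composition.*

*Proof.* By (A1), $P_1$ is a monoid, so it suffices to find left inverses. Let $f\in P_1$. Lemma 2, applied to $g\mapsto g\circ f$, gives
$$x=g\circ f+r,\qquad r\preceq x-x\circ f\prec x .$$
Then $g\circ f\sim x\circ f$, so $g\in P_1$. If $r\ne0$, Lemma 3 gives
$$(r\circ g)\circ f=r\circ(x-r)\sim r.$$
This contradicts the defining property of the remainder. Hence $g\circ f=x$. ∎

**Corollary 5.** *If* (i) *holds, then $P$ is a bi-ordered group.*

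*Proof.* Given $f\in P$, choose $L$ as in (i). Then
$$f=L^{\rm inv}\circ F\circ L,\qquad\text{where } F=L\circ f\circ L^{\rm inv}\sim x. \tag{2}$$
By Proposition 4, $f$ is invertible. So $P$ is a group, and its order is right-invariant by (A1).

For left-invariance we must show that $f$ is increasing. Since $L$ is increasing, so is $L^{\rm inv}$, and it remains to treat $F=x+u$ with $u\prec x$. Let $s<t$ in $P$ and put $h=t\circ s^{\rm inv}>x$. By Lemma 3,
$$F\circ h-F=(h-x)+(u\circ h-u)>0 .$$
Composing on the right with $s$ gives $F\circ t>F\circ s$. ∎

## 5. Conjugacy

**Proposition 6.** *Suppose that every element of $P$ is increasing. If $0<\varepsilon\prec x$, then there is $V\in P$ with $V\circ(x+\varepsilon)=V+1$.*

*Proof.* Consider the strongly linear operator
$$\Delta g=g\circ(x+\varepsilon)-g.$$
Each $g\in P$ is increasing, so $\Delta g>0>\Delta(1/g)$. By Lemma 1, the restriction of $\Delta$ to series without constant term satisfies the hypothesis of Lemma 2. Hence
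$$1=\Delta V+r,$$
where $V$ has no constant term and the remainder satisfies $r\preceq1$. To prove $r=0$, it suffices to show that each monomial $\mathfrak n\preceq1$ is $\asymp$ to the image under $\Delta$ of some monomial other than $1$.

By (A4), $\mathfrak n/\varepsilon$ has an antiderivative without constant term. Let $\mathfrak m\neq1$ be its largest monomial. By Lemma 1,
$$\varepsilon\mathfrak m'\asymp\mathfrak n .$$

*Case 1: $\mathfrak m\succ\mathfrak n$.* Then (A3) gives $\Delta\mathfrak m\asymp\mathfrak n$.

This case always occurs when $\mathfrak n=1$. Indeed, if $\mathfrak m\prec1$, then $x\mathfrak m'=(x\mathfrak m)'-\mathfrak m\prec1$ by (1), and so $\varepsilon\mathfrak m'\prec1$.

*Case 2: $\mathfrak m\preceq\mathfrak n\prec1$.* We show that $\Delta\mathfrak n\asymp\mathfrak n$. Since $1/\mathfrak n\in P$, we have $\mathfrak n'<0$, and the map $s\mapsto\mathfrak n\circ s$ is positive and strictly decreasing. In particular $-\mathfrak n<\Delta\mathfrak n<0$, so $\Delta\mathfrak n\preceq\mathfrak n$.

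Suppose that $\Delta\mathfrak n\prec\mathfrak n$, and put $\delta=2\Delta\mathfrak n/\mathfrak n'>0$. By Lemma 1,
$$\delta\mathfrak n'\prec\mathfrak n\asymp\varepsilon\mathfrak m'\preceq\varepsilon\mathfrak n' .$$
So $\delta\prec\varepsilon$, and (A3) gives $\mathfrak n\circ(x+\delta)-\mathfrak n\sim2\Delta\mathfrak n$. As $\Delta\mathfrak n<0$, it follows that
$$\mathfrak n\circ(x+\delta)<\mathfrak n+\Delta\mathfrak n=\mathfrak n\circ(x+\varepsilon).$$
This is impossible, because $\delta<\varepsilon$ and $s\mapsto\mathfrak n\circ s$ is decreasing.

We conclude that $\Delta V=1$. Case 1 with $\mathfrak n=1$ provides $\mathfrak m\succ1$ with $\Delta\mathfrak m\asymp\Delta V$, so $V\asymp\mathfrak m$ by Lemma 1. Thus $V$ or $-V$ lies in $P$. Since $\Delta V>0$, we have $V\in P$. ∎

**Proof of Theorem B.** Assume (i). By Corollary 5, $P$ is a bi-ordered group. By (2), each $f>x$ is conjugate to some $F\sim x$, and $F>x$ by bi-invariance. Proposition 6 gives $V\in P$ with $V\circ F=(x+1)\circ V$.

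Conversely, assume (ii). For each $f\in P$ there is $L\in P$ with $L\circ f-L\in\{-1,0,1\}$. This $L$ is invertible and increasing, so (i) holds. ∎

## 6. Hyperseries

We use the following facts about $\tilde{\mathbb L}=\mathbb R[[\tilde{\mathfrak L}]]$. Statement numbers for [2] are those quoted in [1].

**(F1)** Properties (A1)–(A4) hold, by [2, Result C, Corollary 5.21, Result D and Result B] respectively. For (A3), Result D gives the full expansion $\mathfrak m\circ(x+\delta)=\sum_k\mathfrak m^{(k)}\delta^k/k!$, whose nonzero summands strictly decrease for $\prec$.

**(F2)** The chain rule $(g\circ f)'=(g'\circ f)f'$ holds [2, Corollary 6.27]. The logarithm is an embedding of ordered groups $(\tilde{\mathbb L}^{>0},\cdot)\to(\tilde{\mathbb L},+)$, and $\log(g\circ f)=(\log g)\circ f$ [2, Result C].

**(F3)** The hyperlogarithms $\ell_\alpha$, indexed by all ordinals, are strictly decreasing infinite monomials. By [7, §1, Proposition 1.1 and Theorem 1.3],
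$$\log\ell_\alpha=\ell_{\alpha+1},\qquad \log(\ell_\alpha')=-\sum_{\beta<\alpha}\ell_{\beta+1},\qquad \ell_{\omega^{\mu+1}}\circ\ell_{\omega^\mu}=\ell_{\omega^{\mu+1}}-1 .$$

**(F4)** Each $\ell_{\omega^\mu}$ is increasing and invertible. This is part of the construction of $\tilde{\mathbb L}$ as a hyperserial field closed under hyperexponentials [3].

**Lemma 7.** *For $f,g\in\tilde{\mathbb L}^{>\mathbb R}$, we have $\ell_\alpha\circ f<g$ for all sufficiently large $\alpha$.*

*Proof.* The positive infinite series $u_\alpha=\ell_\alpha\circ f$ strictly decrease for $\prec$. So if the lemma fails, then $1/u_\alpha\prec g\prec u_\alpha$ for every $\alpha$. Lemma 1 and (A2) give $0<u_\alpha'/u_\alpha^2<g'<u_\alpha'$, and hence
$$0<\log(u_\alpha'/g')<2u_{\alpha+1}.$$
Put $s=\log(f'/g')$ and $\sigma_\alpha=\sum_{\beta<\alpha}\ell_{\beta+1}$. By (F2) and (F3), the middle expression equals $s-\sigma_\alpha\circ f$.

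Use Lemma 2 to write $s=h\circ f+r$. For every $\alpha$ we have $r\preceq s-\sigma_\alpha\circ f\preceq u_{\alpha+1}$, so
$$(h-\sigma_\alpha)\circ f=(s-\sigma_\alpha\circ f)-r\preceq\ell_{\alpha+1}\circ f .$$
Thus $h-\sigma_\alpha\preceq\ell_{\alpha+1}$, so $\ell_{\beta+1}\in\operatorname{supp}h$ for all $\beta<\alpha$. As $\alpha$ is arbitrary, $\operatorname{supp}h$ is a proper class, a contradiction. ∎

**Proof of Theorem A.** We check condition (i) of Theorem B. Let $f\in\tilde{\mathbb L}^{>\mathbb R}$. By Lemma 7, there is $\mu$ such that $\ell=\ell_{\omega^\mu}$ satisfies $\ell<f$ and $\ell\circ f<x$. The series $L=\ell_{\omega^{\mu+1}}$ is invertible and increasing, and $L\circ\ell=L-1$. Therefore
$$L-1=L\circ\ell<L\circ f\qquad\text{and}\qquad L\circ f-1=L\circ(\ell\circ f)<L .$$
So $|L\circ f-L|<1$, and in particular $L\circ f\sim L$. ∎

## 7. Further consequences

**The general inversion theorem** [1, Theorem 3.1]. The proof of Proposition 4 uses only (A1)–(A3), and only compositions with right factor in $P_1$. So it applies to the fields of that theorem, without the assumptions on flatness and exponentiation.

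**The general conjugacy theorem** [1, Theorem 4.6]. Its hypotheses include (A1)–(A4), that $P$ is a group of increasing elements, and that each $f>x$ satisfies $V\circ f=(x+\varepsilon)\circ V$ for some $V\in P$ and $\varepsilon\prec1$. Then $V\circ f\sim V$, and hence also $V\circ f^{\rm inv}\sim V$. So (i) holds, and Theorem B gives the conclusion.

**Omega-series** [1, Theorem 2]. The field of omega-series satisfies (A1)–(A3) [4, 5]. For each positive infinite $f$ in it, there are iterated logarithms with $\log_n\circ f\sim\log_k$; see [13, §1]. Then $\log_n\circ f\circ\exp_k\sim x$, so $f$ is invertible by Proposition 4.

**A countable example** (compare [1, Remark 4.23]). In $\tilde{\mathbb L}^{>\mathbb R}$, let $G_0=x+\mathbb Z$. Let $G_{n+1}$ be generated by $G_n$ and, for each $f>x$ in $G_n$, one element conjugating $f$ to $x+1$. Then $\bigcup_nG_n$ is a countable bi-ordered group with exactly three conjugacy classes.
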